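\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate,mathrsfs,yhmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GK}{GKdim}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
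\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\oB}{\overline{B}}

\begin{document}
\title[Flat localization for completed enveloping algebras]{Flat localization and coherence for $p$-adic completed enveloping algebras of Lie algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bode showed that the Fr\'echet completed enveloping algebra of a Lie algebroid on an affinoid variety is a sheaf of Fr\'echet--Stein algebras with c-flat restriction morphisms. On smooth affinoids, we determine exactly when c-flatness can be strengthened to flatness. The answer is a pointwise inequality involving the rank of the anchor and the isotropy Lie algebra, in which the forms of $\slt$ play an exceptional role. It holds for $\wideparen{\mathcal{D}}$, for foliations and for Atiyah algebroids of line bundles, and it fails for logarithmic differential operators along two crossing divisors in dimension at least three. We also determine when the algebras of sections are coherent, and when all coadmissible modules are finitely presented.
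\end{abstract}
\maketitle

\section{Introduction}
Fix a complete discretely valued field $K$ of mixed characteristic $(0,p)$, a smooth affinoid $K$-variety $X$, and a Lie algebroid $\sL$ on $X$ with anchor $\rho:\sL\to\cT_X$. We write $\cU(Y)=\wideparen{U(\sL(Y))}$ for the Fr\'echet completed enveloping algebra over an affinoid subdomain $Y$. For $\sL=\cT_X$ this is the algebra $\wideparen{\mathcal{D}}_X(Y)$ of $p$-adic analytic differential operators.

Ardakov--Wadsley \cite{AW} introduced these algebras and studied them in the presence of a smooth Lie lattice. Bode \cite[Theorem 1.1]{Bode} removed that hypothesis. His theorem, which he proves for every Lie algebroid, says that $Y\mapsto\cU(Y)$ is an acyclic sheaf of Fr\'echet--Stein algebras whose restriction morphisms are \emph{c-flat}. Later work shows that $\cU(Y)$ is faithfully flat over the uncompleted enveloping algebra \cite{ABW}, allows more general ground fields \cite{SixOp}, and establishes local Auslander regularity of the Banach completions of $\wideparen{\mathcal{D}}$ \cite{Aus}.

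Now c-flatness only asserts that the \emph{completed} tensor product is exact on \emph{coadmissible} modules. The natural strengthening is flatness in the usual sense. In this paper we show that it holds for $\wideparen{\mathcal{D}}$ but not for all Lie algebroids, and we find the precise boundary.

For a point $x\in X$, let $\rho_x$ be the anchor on the fibre at $x$. Its kernel $\fg_x$ is a Lie algebra over the residue field $K(x)$, the \textbf{isotropy algebra}. For a finite-dimensional Lie algebra $\fg$, put
\[
\mu(\fg)=\begin{cases}1&\text{if $\fg$ is a form of $\slt$,}\\ \dim\fg&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{mainflat}
The following are equivalent.
\begin{enumerate}[(i)]
\item For all affinoid subdomains $Y'\subseteq Y\subseteq X$, the restriction morphism $\cU(Y)\to\cU(Y')$ is flat on both sides.
\item All but finitely many of the points $x\in X$ with $\fg_x\neq0$ satisfy
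\begin{equation}\label{flatineq}
\mu(\fg_x)+\dim_xX-\max(1,\rk\rho_x)\leq2.
\end{equation}
\end{enumerate}
\end{theorem}

For connected $X$ of dimension $d\geq1$, the criterion gives the following.
\begin{itemize}
\item Restriction is flat for $\wideparen{\mathcal{D}}_X$, for every involutive subbundle of $\cT_X$, and for every Lie algebroid of rank $r$ with $d+r\leq3$.
\item For the logarithmic tangent sheaf of a strict normal crossing divisor, restriction is flat if and only if $d\leq2$ or the divisor is smooth.
\item Restriction is flat for the Atiyah algebroid of a $\mathbb{G}_m$-torsor or an $\mathrm{SL}_2$-torsor, but not for that of a $\mathrm{GL}_2$-torsor.
\item For zero anchor, zero bracket and rank $r\geq1$, restriction is flat if and only if $d+r\leq3$.
\end{itemize}
In the flat case, the augmented alternating \v{C}ech complex of a finite affinoid covering is a bounded exact complex of flat $\cU(X)$-modules. Hence $Y\mapsto\cU(Y)\otimes_{\cU(X)}M$ is a sheaf with vanishing higher \v{C}ech cohomology for \emph{every} abstract $\cU(X)$-module $M$.

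The same method settles two stronger finiteness properties.

\begin{theorem}\label{maincoh}
\begin{enumerate}[(i)]
\item The ring $\cU(Y)$ is left and right coherent for every affinoid subdomain $Y\subseteq X$ if and only if every $x\in X$ with $\fg_x\neq0$ satisfies
\begin{equation}\label{cohineq}
\mu(\fg_x)+\dim_xX-\rk\rho_x\leq2.
\end{equation}
\item All coadmissible $\cU(Y)$-modules are finitely presented, for every affinoid subdomain $Y\subseteq X$, if and only if $\fg_x=0$ for all $x\in X$.
\end{enumerate}
\end{theorem}

Taking $X=\Sp K$, we see that the Arens--Michael envelope $\wideparen{U(\fg)}$ is coherent exactly when $\dim\fg\leq2$ or $\fg$ is a form of $\slt$. The introductions to \cite{AW} and \cite{Aus} remark in passing that coherence and finite generation are not available in this theory. Theorem \ref{maincoh} says for which Lie algebroids that is actually so.

The proofs rest on counting generators. Flatness is a question about kernels $N$ of morphisms between finite free $\cU(X)$-modules. We show that such an $N$ is always finitely generated outside codimension three. What happens in higher codimension depends on two-sided ideals which escape to infinity in the Fr\'echet--Stein tower. The algebra $\slt$ is exceptional because its ideals of codimension three come from finite-dimensional representations, and these are $p$-adically bounded.

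Several ideas come from elsewhere. Producing generators of a Stein module by approximation goes back to Forster \cite{Forster}, and bounding generators by normalized ranks at prime ideals to Stafford \cite{Stafford}. Proposition \ref{generate} uses the maximal rank argument for locally linearly dependent operators, see \cite{Amitsur}, \cite{BS}. The counterexamples are modelled on the commutative fact that a few equations can have arbitrarily complicated syzygies \cite{Bruns}. We also rely on Hartl's semistable coverings \cite{Hartl} and on the affinoid Quillen lemma of Ardakov--Wadsley \cite{AW13}. As in \cite[Theorem 1.1]{Bode}, $X$ is smooth and $K$ is discretely valued; we make no claim outside this setting.

Section 2 contains the results on generators over Banach algebras. Section 3 introduces \'etale charts and studies their two-sided ideals. In section 4 we prove that the conditions in both theorems are sufficient, and in section 5 that they are necessary.

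\subsection*{Notation}
The valuation ring of $K$ is $R$, with uniformizer $\pi$ and residue field $k$. Points are classical points. Lie algebroids are locally free of finite rank. Modules are left modules unless we say otherwise; each argument has a mirror image for the other side.

We may and do assume that $X=\Sp A$ is connected of dimension $d$. We write $r$ for the rank of $\sL$, and put $D=d+r$ and $\cU=\cU(X)$. We fix a Fr\'echet--Stein presentation $\cU=\varprojlim\cU_n$ as in \cite[Theorem 3.5]{Bode}, and use the basic properties of coadmissible modules from \cite[section 3]{ST} freely. In particular, $\cU_n$ is flat over $\cU$, and finitely generated submodules of coadmissible modules are coadmissible.

\section{Generators over Banach algebras with commutative reduction}

\subsection{Definitions and basic properties}
In this section $B=\cB\otimes_RK$, where $\cB$ is a $\pi$-adically complete, $\pi$-torsionfree $R$-algebra such that $\oB=\cB/\pi\cB$ is a finitely generated commutative $k$-algebra. Then $\cB$ and $B$ are Noetherian. Finitely generated $B$-modules have a canonical Banach topology, for which submodules are closed and morphisms are continuous. A quotient algebra $B/J$ is again of this type, with unit ball $\cB/(J\cap\cB)$.

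A \textbf{lattice} in a finitely generated $B$-module $M$ is a finitely generated $\cB$-submodule $\cM$ spanning $M$. For a prime ideal $\eta$ of $\oB$, let $\ell_\eta(M)\in\mathbb{N}\cup\{\infty\}$ be the length of $(\cM/\pi\cM)_\eta$. This does not depend on $\cM$. Indeed, it suffices to compare lattices with $\pi\cM\subseteq\cM'\subseteq\cM$, and then both reductions are extensions of the two modules $\cM/\cM'$ and $\cM'/\pi\cM$. It follows that $\ell_\eta$ is additive on short exact sequences.

Put $\Supp M=\{\eta:\ell_\eta(M)\neq0\}$ and $\dim M=\dim\Supp M$, with $\dim0=-\infty$. By completeness, $\Supp M$ is empty only for $M=0$, and $\dim M\leq0$ if and only if $\dim_KM<\infty$. For a tuple $m\in M^g$, we write $Bm$ for the submodule generated by its entries.

\begin{lemma}\label{dimension}
Let $M$ be a finitely generated $B$-module.
\begin{enumerate}[(i)]
\item If $M\neq0$ and $f$ is an injective endomorphism of $M$, then $\dim M/f(M)<\dim M$.
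\item If $J$ is a two-sided ideal, then $\dim J\otimes_BM\leq\dim M$.
\item For each $\alpha$, the set of $m\in M^g$ with $\dim M/Bm<\alpha$ is open.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from additivity. For (ii), let $\mathcal{J}=J\cap\cB$. Then $\mathcal{J}/\pi\mathcal{J}$ is an ideal of $\oB$, and the reduction of $\mathcal{J}\otimes_\cB\cM$ is the tensor product of this ideal with $\cM/\pi\cM$. So it is supported in $\Supp M$.

For (iii), let $\cM$ contain the entries of $m$, and let $\pi^c$ kill the $\pi$-torsion of $\mathcal{Q}=\cM/\cB m$. If $m'\equiv m$ modulo $\pi^{c+1}\cM$ and $\mathcal{Q}'=\cM/\cB m'$, then $\pi^c\mathcal{Q}'/\pi^{c+1}\mathcal{Q}'\cong\pi^c\mathcal{Q}/\pi^{c+1}\mathcal{Q}$. Now $\pi^c\mathcal{Q}$ is a lattice in $M/Bm$, and $\pi^c\mathcal{Q}'$ surjects onto a lattice in $M/Bm'$. Hence $\Supp M/Bm'\subseteq\Supp M/Bm$.
\end{proof}

We need the following form of Quillen's lemma.

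\begin{theorem}[{\cite[section 8]{AW13}}]\label{quillen}
If $\oB$ is Gorenstein, then every endomorphism of a simple $B$-module is algebraic over $K$.
\end{theorem}

\begin{corollary}\label{nullst}
Suppose that $\oB$ is Gorenstein.
\begin{enumerate}[(i)]
\item If $f$ is an endomorphism of a finitely generated $B$-module $M\neq0$, then $q(f)$ fails to be surjective for some irreducible $q\in K[t]$.
\item Every non-zero quotient algebra $C$ of $B$ with $\dim C\leq1$ has a non-zero module of finite dimension over $K$.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) After rescaling, $f$ preserves a lattice, so $M$ is a $B\langle t\rangle$-module with $t$ acting by $f$. Apply Theorem \ref{quillen} to a simple quotient of this module, and let $q$ be the minimal polynomial of $t$ on it.

(ii) Otherwise every non-zero finitely generated $C$-module has dimension one, and additivity of the $\ell_\eta$ shows that $C$ has finite length. Let $c\in C$. Applying (i) repeatedly to right multiplication by $c$ gives a chain $C\supsetneq Cq_1(c)\supsetneq Cq_1(c)q_2(c)\supsetneq\cdots$, which must reach zero. So $C$ is algebraic over $K$. Its reduction is then algebraic over $k$, whence $\dim C=0$, a contradiction.
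\end{proof}

\subsection{Generic modules and generators}
Fix $\alpha\geq0$. Call a $B$-module \textbf{small} if all its finitely generated submodules have dimension $<\alpha$. Small modules form a localizing subcategory, and we consider the quotient category \cite[chapter III]{Gabriel}. A finitely generated module of dimension $\leq\alpha$ has finite length there, as one sees from the additive function $\sum_{\dim\oB/\eta=\alpha}\ell_\eta$.

Let $S$ be a simple subquotient of such an object. We call the $B$-module $\Gamma=\Hom(B,S)$ a \textbf{generic module of dimension $\alpha$}. It has no non-zero small submodule, its quotient by any non-zero submodule is small, and $\Hom_B(M,\Gamma)=\Hom(M,S)$ for all $M$. It is a vector space over the division $K$-algebra $\Delta=\End(S)=\End_B(\Gamma)$. We say that $\Gamma$ is \textbf{finite} if $\dim_\Delta\Gamma<\infty$, and then set
\[
\rk_\Gamma M=\frac{\dim_\Delta\Hom_B(M,\Gamma)}{\dim_\Delta\Gamma}.
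\]
This number does not increase on passing to a quotient of $M$.

A proper subobject of $S^e$ is killed by a non-zero morphism $S^e\to S$. Therefore
\begin{equation}\label{density}
\text{$e$ $\Delta$-independent maps $M\to\Gamma$ define an epimorphism $M\to S^e$.}
\end{equation}
In particular, if $E\subseteq\Gamma$ is a $\Delta$-subspace of dimension $e<\infty$ with annihilator $\fa\subseteq B$, then $B/\fa$ embeds in $\Gamma^e$ and becomes isomorphic to $S^e$. An element of $\Gamma$ killed by $\fa$ thus gives a morphism $S^e\to S$, so that
\begin{equation}\label{doubleann}
E=\{y\in\Gamma:\fa y=0\}.
\end{equation}
If $\Gamma$ is finite with annihilator $P$, we also see that $\dim B/P=\alpha$.

Call a morphism of $K$-algebras $\Lambda\to B$ \textbf{full} if every left ideal of $B$ which is stable under right multiplication by $\Lambda$ is two-sided. Left ideals are closed, so a morphism with dense image is full.

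\begin{lemma}\label{irreducible}
Let $\Lambda\to B$ be full. If $E\neq0$ is a $\Lambda$-stable finite-dimensional $\Delta$-subspace of $\Gamma$, then $E=\Gamma$.
\end{lemma}
\begin{proof}
The annihilator $\fa$ of $E$ is two-sided by fullness, so $E$ is a $B$-submodule by \eqref{doubleann}. For $y\in\Gamma$, the submodule $\fa y$ is a quotient of $\fa\otimes_B\bigl(By/(By\cap E)\bigr)$. It is therefore small by Lemma \ref{dimension}.(ii), hence zero. Now use \eqref{doubleann} again.
\end{proof}

\begin{proposition}\label{generate}
Let $W$ be a finitely generated $B$-module with $\dim W\leq\alpha$, and let $g\geq1$. Call $m\in W^g$ \textbf{effective} if $\dim W/Bm<\alpha$.
\begin{enumerate}[(i)]
\item If $m$ is effective and $m'\in W^g$, then $m'+tm$ is effective for all but finitely many $t\in K$.
\item Let $\Lambda\to B$ be full, and let $F\subseteq W$ be a $\Lambda$-submodule with $\dim W/BF<\alpha$. If $\rk_\Gamma W\leq g$ for all finite generic modules $\Gamma$ of dimension $\alpha$, then $F^g$ contains an effective tuple.
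\end{enumerate}
\end{proposition}
\begin{proof}
We first note a fact from linear algebra. Let $f,h$ be $\Delta$-linear maps from a finite-dimensional space to another space, with $h$ injective. Then $f+th$ is injective for all but finitely many $t\in K$. Indeed, if $h'$ is a left inverse of $h$, then $\ker(f+th)$ lies in the $(-t)$-eigenspace of $h'f$, and eigenspaces for distinct central eigenvalues are independent.

Only finitely many $\Gamma$ have $\Phi=\Hom_B(W,\Gamma)\neq0$, and $\Phi$ is finite-dimensional over $\Delta$. A tuple $m$ is effective if and only if the evaluation map $\ev_m:\Phi\to\Gamma^g$ is injective for each of them. This proves (i). It also shows that in (ii) we may treat one $\Gamma$ at a time.

Choose $m\in F^g$ such that $\ev_m$ has the largest possible rank, and let $\Phi_0=\ker\ev_m$. We claim that $\phi(m')\in\ev_m(\Phi)$ for all $\phi\in\Phi_0$ and $m'\in F^g$. Suppose not, and let $\phi_1(m),\dots,\phi_j(m)$ be a basis of $\ev_m(\Phi)$. By the fact above, the vectors $\phi_1(m+tm'),\dots,\phi_j(m+tm'),\phi(m')$ are independent for some $t\neq0$. As $\phi(m+tm')=t\phi(m')$, this contradicts maximality.

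Let $E$ be the $\Delta$-span of all $\phi(F)$ with $\phi\in\Phi_0$. It is $\Lambda$-stable. Taking tuples $m'$ with a single non-zero entry shows that $E^g\subseteq\ev_m(\Phi)$, so $E$ is finite-dimensional. If $\Phi_0\neq0$, then $E\neq0$ because $W/BF$ is small. Lemma \ref{irreducible} then shows that $E=\Gamma$. Thus $\Gamma$ is finite and $\dim_\Delta\Phi=\dim_\Delta\Phi_0+g\dim_\Delta\Gamma$, contradicting $\rk_\Gamma W\leq g$.
\end{proof}

\begin{corollary}\label{baire}
Let $Q$ be a $\Lambda$-module which is a Fr\'echet space, and fix $g$. Suppose given countably many triples $(B,W,\alpha)$ and continuous $\Lambda$-linear maps $Q\to W$, each of whose images $F$ satisfies the hypotheses of Proposition \ref{generate}.(ii). Then the tuples in $Q^g$ which are effective in every $W$ are dense.
\end{corollary}
\begin{proof}
Each condition is open by Lemma \ref{dimension}.(iii) and dense by Proposition \ref{generate}. Apply Baire's theorem.
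\end{proof}

\subsection{Syzygies in low codimension}
\begin{proposition}\label{syzygy}
Suppose that $\dim\oB\leq D$, and that the reduction of every lattice has finite projective dimension over $\oB$. Let $j\in\{1,2\}$ and let $N\subseteq B^a$ be a submodule. If $j=2$, assume that $N$ is the kernel of a morphism $B^a\to B^b$. Then $\rk_\Gamma N\leq a$ for every finite generic module $\Gamma$ of dimension $\alpha\geq D-j$.
\end{proposition}
\begin{proof}
Let $P$ be the annihilator of $\Gamma$, let $\mathcal{P}=P\cap\cB$, and let $\eta$ be the generic point of an $\alpha$-dimensional component of $\Supp B/P$. Then $\dim\oB_\eta\leq j$. For finitely generated $M$, the module $T_i(M)=\Tor_i^B(B/P,M)$ is finitely generated over $B/P$, so $\ell_\eta(T_i(M))<\infty$.

A lattice with projective reduction is projective, by lifting idempotents and Nakayama's lemma. Hence a lattice $\cM$ in $M$ has a finite resolution $\mathcal{F}_\bullet$ by finitely generated projective $\cB$-modules. The complex $\mathcal{G}=\mathcal{F}_\bullet/\mathcal{P}\mathcal{F}_\bullet$ is $\pi$-torsionfree, so
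\[
H_i(\mathcal{G})/\pi H_i(\mathcal{G})\hookrightarrow H_i(\mathcal{G}/\pi\mathcal{G})=\Tor_i^{\oB}(\oB/\mathcal{P}\oB,\cM/\pi\cM).
\]
By the Auslander--Buchsbaum formula, the right hand side vanishes at $\eta$ for $i>j$. Thus $\ell_\eta(T_i(M))=0$ for $i>j$. Moreover
\[
\chi(M):=\sum_i(-1)^i\ell_\eta(T_i(M))=\ell_\eta(B/P)\sum_i(-1)^i\rk(\mathcal{F}_i/\pi\mathcal{F}_i)_\eta\geq0,
\]
since the Euler characteristic of a finite free resolution over $\oB_\eta$ is non-negative.

The function $\chi$ is additive, and $N$ is a $j$th syzygy. Therefore
\[
\ell_\eta(N/PN)=\chi(N)\leq\chi(B^a)=a\,\ell_\eta(B/P).
\]
Let $h=\dim_\Delta\Hom_B(N,\Gamma)$ and $e=\dim_\Delta\Gamma$. In the quotient category, $B/P\cong S^e$, and $N/PN$ maps onto $S^h$ by \eqref{density}. As $\ell_\eta$ vanishes on small modules and $\ell_\eta(B/P)>0$, we get $h\leq ae$.
\end{proof}

\section{Charts and two-sided ideals}

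\subsection{\'Etale localization}
Let $X'\to X$ be an \'etale morphism of affinoids. Then $\sL$ pulls back to a Lie algebroid on $X'$, and there is a continuous morphism $\cU\to\cU(X')$ \cite[sections 2.4, 6]{AW}. For coadmissible $M$, we write $M(X')=\cU(X')\wideparen{\otimes}_\cU M$, see \cite[section 7]{AW}.

\begin{lemma}\label{etale}
The functor $M\mapsto M(X')$ is exact. If finitely many \'etale morphisms $X'_i\to X$ are jointly surjective, then $M\to\prod_iM(X'_i)$ is a topological embedding.
\end{lemma}
\begin{proof}
For affinoid subdomains, this follows from \cite[Proposition 4.15, Theorem 4.16]{Bode} and the open mapping theorem. If $X'=\Sp A'$ is finite \'etale over $X$, then $M(X')=A'\otimes_AM$. Here $A'$ is finitely generated projective over $A$, and contains $A$ as a direct summand if $X'\to X$ is surjective. So both claims hold in this case too.

Exactness can now be checked locally on $X'$. There $X'\to X$ is a composite of open immersions and a finite \'etale morphism \cite[Lemma 2.2.8]{Huber}. The embedding property is stable under composition of coverings, and it holds for a covering once it holds for a refinement. Finally, every \'etale covering is refined by a composite of finite affinoid coverings and finite \'etale surjections, see \cite[Proposition 8.2.20]{KL}.
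\end{proof}

We fix a finite affinoid covering $\{X_i\}$ of $X$ such that $\sL|_{X_i}$ is free and $X_i$ has \'etale coordinates belonging to $A$.

\begin{definition}
A \textbf{chart of rank $s$} consists of an \'etale morphism $X'=\Sp A'\to X_i\subseteq X$ for some $i$, together with
\begin{enumerate}[(i)]
\item an affine formal model $\cA'$ of $A'$ which is a regular ring,
\item a basis $\partial_1,\dots,\partial_r$ of $L'=A'\otimes_A\sL(X)$ such that $\cL'=\bigoplus\cA'\partial_i$ is a Lie lattice,
\item functions $x_1,\dots,x_s\in A'$ with $\rho(\partial_i)(x_j)=\delta_{ij}$ for $i\leq r$ and $j\leq s$.
\end{enumerate}
It is \textbf{special} if $\rho$ has constant rank $s$ on $X'$ and each isotropy algebra on $X'$ is zero or a form of $\slt$.
\end{definition}

Hartl \cite{Hartl} proved that a smooth quasi-compact rigid space admits an \'etale surjection from a quasi-compact space which has a strictly semistable formal model over the valuation ring of a finite extension of $K$. Such a model is regular. Consequently, if $x_1,\dots,x_s$ are functions on an affinoid subdomain $Y$ such that $v\mapsto(\rho(v)(x_j))_j$ maps $\sL|_Y$ onto $\cO_Y^s$, then $Y$ is covered by finitely many charts of rank $s$. To see this, choose the basis locally on $Y$, apply Hartl's theorem, and rescale the $\partial_i$ and $x_j$ by powers of $\pi$. In particular, $X$ is covered by finitely many charts of rank $0$.

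Given a chart and $n\geq1$, let $\cB_n=\widehat{U_{\cA'}(\pi^n\cL')}$, $B_n=\cB_n\otimes_RK$ and $\xi_i=\pi^n\partial_i$. Elements of $B_n$ are uniquely of the form $\sum a_\beta\xi^\beta$ with $a_\beta\to0$ in $A'$, for any fixed ordering of the $\xi_i$. The ring $\cB_n/\pi^n\cB_n$ is commutative, and $\oB_n=(\cA'/\pi\cA')[\xi_1,\dots,\xi_r]$ is Gorenstein of dimension $D$.

\begin{lemma}\label{chartalgebra}
For all sufficiently large $n$, the functor $B_n\otimes_\cU-$ is exact on coadmissible modules, $B_n$ satisfies the hypotheses of Proposition \ref{syzygy}, and $\cU\to B_n$ is full.
\end{lemma}
\begin{proof}
The first claim follows from Lemma \ref{etale} and the flatness of $B_n$ over $\cU(X')$.

The ring $\Lambda=U_{\cA'}(\pi^n\cL')$ has finite global dimension, because its associated graded ring does \cite[Corollary 7.6.18]{MR}. For a lattice $\cM$ and a $\oB_n$-module $T$, we have $\Tor_i^{\oB_n}(T,\cM/\pi\cM)=\Tor_i^\Lambda(T,\cM)$. This gives the second claim.

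Let $z_1,\dots,z_d\in A$ be \'etale coordinates on $X'$, with dual derivations $\theta_1,\dots,\theta_d$. Put $\kappa_i(u)=uz_i-z_iu$. For $b\in A'$ and $u\in U_{A'}(L')$, we have Taylor's formula
\[
ub=\sum_{\beta\in\mathbb{N}^d}\frac{\theta^\beta(b)}{\beta!}\,\kappa^\beta(u).
\]
Indeed, $ub$ is a finite sum $\sum\theta^\beta(b)u_\beta$ with $u_\beta$ independent of $b$, and the $u_\beta$ are found by taking for $b$ the monomials in the $z_i$.

The norms of the $\theta^\beta/\beta!$ grow at most exponentially in $|\beta|$, while $\kappa_i$ has norm at most $|\pi|^n|z_i|$ on $B_n$. For large $n$, independent of $b$, the formula therefore extends by continuity to all $u\in B_n$. A left ideal which is stable under right multiplication by $\cU$ is closed and stable under the $\kappa_i$. So it is stable under right multiplication by $A'$. Since $A'$ and $\cU$ generate a dense subalgebra, it is two-sided.
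\end{proof}

We call the $B_n$ with $n$ as in the lemma the \textbf{algebras of the chart}.

\begin{proposition}\label{reduce}
Let $N$ be a coadmissible $\cU$-module and $g\geq1$. Suppose given countably many pairs $(B,\gamma)$, where $B$ is an algebra of a chart, $\gamma\in\mathbb{Z}$, and $\rk_\Gamma(B\otimes_\cU N)\leq g$ for all finite generic $B$-modules $\Gamma$ of dimension $\geq\gamma$. Then $N$ has a finitely generated submodule $N'$ with $\dim B\otimes_\cU(N/N')<\gamma$ for all these pairs.
\end{proposition}
\begin{proof}
Argue by descending induction on $\alpha=D,\dots,0$. Suppose that $Q$ is the quotient of $N$ by a finitely generated submodule, and that $\dim B\otimes_\cU Q\leq\alpha$ for all pairs with $\gamma\leq\alpha$. Corollary \ref{baire} provides $g$ elements of $Q$ after dividing by which all these dimensions are $<\alpha$.
\end{proof}

\subsection{Two-sided ideals}
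Let $B=B_n$ be an algebra of a chart of rank $s$. The span $L''$ of $\partial_{s+1},\dots,\partial_r$ is the annihilator of $x_1,\dots,x_s$ in $L'$. It is closed under the bracket and under each $\ad\partial_i$. Let $C\subseteq B$ be the closure of $U_{A'}(L'')$. It has Gorenstein reduction $(\cA'/\pi\cA')[\xi_{s+1},\dots,\xi_r]$, and the $x_j$ are central in it. Every element of $B$ has a unique expansion
\begin{equation}\label{expansion}
\sum_{\beta\in\mathbb{N}^s}c_\beta\,\xi_1^{\beta_1}\cdots\xi_s^{\beta_s},\qquad c_\beta\in C,\quad c_\beta\to0.
\end{equation}
We call a two-sided ideal $J\subseteq B$ \textbf{pointed} if $C/(J\cap C)$ has a non-zero module of finite dimension over $K$.

\begin{lemma}\label{ideals}
Let $J$ be a proper two-sided ideal of $B$.
\begin{enumerate}[(i)]
\item An element lies in $J$ if and only if all its coefficients $c_\beta$ do.
\item We have $\dim B/J\geq2s$. If $\dim B/J\leq2s+1$, or if $s=r$, then $J$ is pointed.
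\end{enumerate}
\end{lemma}
\begin{proof}
(i) Write $f\in J$ as $\sum_jf_j\xi_s^j$, where the $f_j$ do not involve $\xi_s$. The operator $\tau=\pi^{-n}[-,x_s]$ preserves $J$ and acts as formal differentiation with respect to $\xi_s$. We have $\tau^j(f)/j!\to0$, and
\[
f_0=\sum_{j\geq0}(-1)^j\frac{\tau^j(f)}{j!}\,\xi_s^j\in J.
\]
Applying this to $\tau^i(f)/i!$ gives $f_i\in J$ for all $i$. Now repeat the argument with $\xi_{s-1},\dots,\xi_1$. The converse holds because $J$ is closed.

(ii) Put $G_0=C/(J\cap C)$. By (i), the reduction of $B/J$ is a polynomial ring in $s$ variables over that of $G_0$, so $\dim B/J=s+\dim G_0$. Using Corollary \ref{nullst}.(i), choose irreducible polynomials $q_1,\dots,q_s$ such that the algebras $G_i=G_{i-1}/q_i(x_i)G_{i-1}$ are non-zero. The derivation $\ad\partial_i$ descends to $G_{i-1}$.

We claim that $q=q_i(x_i)$ acts injectively on $G_{i-1}$. The $q$-power torsion is stable under $\ad\partial_i$, and by Noetherianity it is killed by some $q^m$. If $m\geq1$, differentiating $q^my=0$ shows that it is also killed by $mq^{m-1}q_i'(x_i)$. As $q_i$ and $q_i'$ are coprime, it is killed by $q^{m-1}$. This proves the claim.

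By Lemma \ref{dimension}.(i), we get $0\leq\dim G_s\leq\dim B/J-2s$. If $\dim B/J\leq2s+1$, apply Corollary \ref{nullst}.(ii) to $G_s$. If $s=r$, then $G_0$ is a non-zero affinoid algebra, and any of its residue fields will do.
\end{proof}

We next show that pointed ideals on special charts are visible at a single level of the tower $(\cU_n)$. It is essential that this level does not depend on the chart.

\begin{lemma}\label{bounded}
There is an index $n_0$ such that, for every algebra $B$ of a special chart and every pointed ideal $J\subseteq B$, the preimage of $J$ in $\cU$ does not have dense image in $\cU_{n_0}$.
\end{lemma}
\begin{proof}
On each member $X_i$ of the fixed covering, choose an affine formal model $\cA_i$ and a free Lie lattice, and let $\cL_i$ be $4$ times this lattice. Let $\|\cdot\|$ be the maximum of the seminorms on $\cU$ induced by the $\widehat{U(\cL_i)}_K$. Choose $n_0$ such that $\|\cdot\|$ is continuous for the seminorm induced by $\cU_{n_0}$. It suffices to show that $\|1-u\|\geq1$ whenever $u\in\cU$ maps into $J$.

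Let $V\neq0$ be a finite-dimensional $C/(J\cap C)$-module. The inequality may be checked after a finite extension of scalars, and we will not use the regularity of $\cA'$. So we may assume that $A'$ acts on $V$ through a $K$-rational point $x'$, with image $x\in X_i$, and that $\fg=\fg_x$ is $0$ or $\slt(K)$. As the chart is special, $L''=\ker\rho$, and $V$ is a $\fg$-module.

Let $\fl=\fg\cap(R\otimes_{\cA_i}\cL_i)$, the tensor product being taken along evaluation at $x$. This is $4$ times a Lie lattice in $\fg$. We claim that $\fl$ preserves a lattice in $V$. Let $\fg=\slt(K)$. The Killing form $4\tr(vw)$ is integral on any Lie lattice, so $\tr(vw)\in4R$ for $v,w\in\fl$. The identity $vw+wv=\tr(vw)$ shows that the $R$-subalgebra of $M_2(K)$ generated by $\fl$ is a finitely generated $R$-module. Hence $\fl$ preserves a lattice in $K^2$. The claim follows, since $V$ embeds in a sum of tensor powers of $K^2$. We norm $V$ by such a lattice.

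Consider the fibre
\[
\Theta=K\otimes_{\cO(X_i)}U(\sL(X_i))=K\otimes_{A'}U(L'),
\]
with its lattice $\Theta^\circ=R\otimes_{\cA_i}U(\cL_i)$. A section whose anchor vanishes at the point acts on $\Theta$ by left multiplication, and this action depends only on its value in $\fg$. Choose a basis of $\cL_i$ whose first members specialize to a basis of $\fl$. By the Poincar\'e--Birkhoff--Witt theorem, $\Theta^\circ$ is a free left $U(\fl)$-module on the ordered monomials in the remaining members. Taking the coefficient of $1$ and letting it act on $V$, we obtain a linear map
\[
\lambda:U(L')\to\Theta\to U(\fg)\to\End_K(V).
\]
It satisfies $\lambda(1)=1$, it has norm $\leq1$ on $U(\cL_i)$, and $\lambda(cv)=c|_V\circ\lambda(v)$ for $c\in U_{A'}(L'')$.

Expanding in a basis of $\cL_i$ shows that $\lambda$ extends continuously to $\cU(X')$, with $|\lambda(v)|\leq\|v\|$ for $v\in\cU$. If $u$ maps into $J$, its expansion \eqref{expansion} converges in $\cU(X')$, and its coefficients kill $V$ by Lemma \ref{ideals}.(i). So $\lambda(u)=0$ and $\|1-u\|\geq|\lambda(1-u)|=1$.
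\end{proof}

\begin{proposition}\label{pointedrank}
For each coadmissible $\cU$-module $M$ there is an integer $g$ with the following property. If $B$ is an algebra of a special chart and $\Gamma$ is a finite generic $B$-module with pointed annihilator, then $\rk_\Gamma(B\otimes_\cU M)\leq g$.
\end{proposition}
\begin{proof}
Choose $m_1,\dots,m_g\in M$ generating $\cU_{n_0}\otimes_\cU M$, and let $G=M/\sum\cU m_i$. As $\cU_{n_0}$ is flat over $\cU$, there is a largest $\cU$-submodule $T\subseteq\Gamma$ with $\cU_{n_0}\otimes_\cU T=0$. It is a $\Delta$-subspace, so it equals $0$ or $\Gamma$ by Lemma \ref{irreducible}.

Let $I$ be the annihilator of $\Gamma$ in $\cU$. Then $\cU/I$ embeds in a finite power of $\Gamma$. If $T=\Gamma$, we get $\cU_{n_0}I=\cU_{n_0}$, so that $I$ has dense image in $\cU_{n_0}$. This contradicts Lemma \ref{bounded}. Hence $T=0$ and $\Hom_\cU(G,\Gamma)=0$. Evaluation at the $m_i$ thus embeds $\Hom_\cU(M,\Gamma)$ in $\Gamma^g$.
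\end{proof}

\section{Flat localization and coherence}

\subsection{The local structure of a Lie algebroid}
The following is the analytic form of the splitting theorem of Dufour, Fernandes and Weinstein, see \cite{Fernandes}.

\begin{lemma}\label{splitting}
Let $x\in X$ and $s=\rk\rho_x$. Then $x$ is the origin of an affinoid subdomain isomorphic to a unit polydisc over $K(x)$, with coordinates $z_1,\dots,z_d$, on which $\sL$ has a basis $\partial_1,\dots,\partial_s,e_1,\dots,e_{r-s}$ with the following properties.
\begin{enumerate}[(i)]
\item $\rho(\partial_i)=\partial/\partial z_i$, and $\partial_i$ commutes with every member of the basis.
\item The $e_j$ span a Lie algebroid $\sL_0$ on the polydisc with coordinates $z_{s+1},\dots,z_d$. Its anchor vanishes at the origin, where its isotropy algebra is $\fg_x$.
\end{enumerate}
\end{lemma}
\begin{proof}
We work with convergent power series over $K(x)$, for which Cauchy's theorem on ordinary differential equations with parameters holds. If $s>0$, choose a section $\partial_1$ whose anchor does not vanish at $x$, and use its flow to find coordinates with $\rho(\partial_1)=\partial/\partial z_1$. The sections killing $z_1$ form a complement to $\cO\partial_1$ which is closed under the bracket and under $\ad\partial_1$. Solving a linear differential equation gives a basis of this complement which commutes with $\partial_1$. Its anchors and structure functions are then independent of $z_1$. Conclude by induction on $s$, and rescale.
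\end{proof}

\begin{lemma}\label{perfect}
If $\rho$ vanishes along a smooth hypersurface through $x$ and $\fg_x=[\fg_x,\fg_x]$, then $\rho=0$ near $x$.
\end{lemma}
\begin{proof}
Let $L$ and $T$ be the stalks of $\sL$ and $\cT_X$ at $x$, and let $y$ be an equation of the hypersurface. Then $L/yL$ is a Lie algebra over $\cO_x/(y)$. It is perfect by Nakayama's lemma, so $L=[[L,L],[L,L]]+yL$.

For $m\geq2$, we have $[y^mT,y^mT]\subseteq y^{m+1}T$. For $m=1$, the formula
\[
[yv,yw]\equiv y\bigl(v(y)w-w(y)v\bigr)\pmod{y^2T}
\]
shows first that $[yT,yT]$ consists of fields $yv$ with $v(y)\in(y)$, and then that the bracket of two such fields lies in $y^2T$. So for every $m\geq1$, the inclusion $\rho(L)\subseteq y^mT$ implies $\rho(L)\subseteq y^{m+1}T$. Hence $\rho(L)=0$.
\end{proof}

Call a point $x$ \textbf{tame} if $\fg_x=0$ or \eqref{cohineq} holds. Call a chart of rank $s$ \textbf{good} if one of the following holds:
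\begin{enumerate}[(a)]
\item $D\leq2s+2$;
\item the chart is special and $s=r$;
\item the chart is special and $D\leq2s+4$.
\end{enumerate}

\begin{lemma}\label{goodcover}
An affinoid subdomain consisting of tame points is covered by finitely many good charts.
\end{lemma}
\begin{proof}
Let $x$ be tame and $s=\rk\rho_x$, so that $D-2s=\dim\fg_x+d-s$. There are $s$ functions inducing a surjection $\sL\to\cO^s$ on a Zariski neighbourhood of $x$. Zariski coverings of an affinoid are refined by finite affinoid coverings. So it suffices to show that charts of rank $s$ over a suitable Zariski neighbourhood of $x$ are good.

If $\fg_x=0$, we are in case (b). If $\fg_x\neq0$ is not a form of $\slt$, we are in case (a). Otherwise $d-s\leq1$ and $D\leq2s+4$. We claim that then $\rk\rho\leq s$ everywhere. This is clear if $s=d$. If $s=d-1$, Lemma \ref{perfect} shows that the algebroid $\sL_0$ of Lemma \ref{splitting} has zero anchor. So $\bigwedge^d\rho$ vanishes near $x$, and hence on the connected space $X$. Thus $\ker\rho$ is a bundle of Lie algebras on a Zariski neighbourhood of $x$. Where its Killing form is non-degenerate, we are in case (c).
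\end{proof}

\subsection{Generating kernels}
From now until the end of this section, let $N$ be the kernel of a morphism $\cU^a\to\cU^b$, with $a\geq1$.

\begin{proposition}\label{tamegen}
Let $\Sigma\subseteq X$ be a finite set outside which all points are tame. Then $N$ has a finitely generated submodule $N'$ such that $(N/N')(Y)=0$ for every affinoid subdomain $Y$ disjoint from $\Sigma$.
\end{proposition}
\begin{proof}
Let $f_1,\dots,f_m$ generate the ideal of $\Sigma$. Each such $Y$ is covered by finitely many of the affinoids $\{|f_i|\geq|\pi|^j\}$, $j\in\mathbb{N}$. Cover each of these by finitely many good charts. This gives countably many charts in all.

Let $B$ be an algebra of one of them, and let $\Gamma$ be a finite generic $B$-module of dimension $\alpha$. If $\alpha\geq D-2$, then $\rk_\Gamma(B\otimes_\cU N)\leq a$ by Lemma \ref{chartalgebra} and Proposition \ref{syzygy}. Suppose that $\alpha\leq D-3$. By Lemma \ref{ideals}.(ii), this is impossible in case (a), and in cases (b) and (c) the annihilator of $\Gamma$ is pointed. Proposition \ref{pointedrank} then bounds $\rk_\Gamma(B\otimes_\cU N)$ independently of $B$ and $\Gamma$. Now apply Proposition \ref{reduce} with $\gamma=0$, followed by Lemma \ref{etale}.
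\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{maincoh}]
The conditions pass to affinoid subdomains, so we may take $Y=X$. If all points are tame, Proposition \ref{tamegen} with $\Sigma=\emptyset$ shows that every $N$ is finitely generated. So $\cU$ is coherent.

If all $\fg_x$ vanish, then $X$ is covered by finitely many special charts of rank $r$, on which all proper ideals are pointed. Propositions \ref{pointedrank} and \ref{reduce} and Lemma \ref{etale} show that every coadmissible module is finitely generated. Its module of relations is coadmissible as well, so it is finitely presented.
\end{proof}

Say that a module has \textbf{finite support} if it is killed by an ideal of finite codimension in $A$. For a module over a chart, this is the same as being killed by such an ideal in $A'$.

\begin{proposition}\label{exceptional}
Suppose that $D\leq3$, or that $d=2$, $\rho=0$ and every $\fg_x$ is a form of $\slt$. Then $N$ has a finitely generated submodule $N'$ such that $\cU_n\otimes_\cU(N/N')$ has finite support for every $n$.
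\end{proposition}
\begin{proof}
Cover $X$ by finitely many charts of rank $0$, and let $B$ range over their algebras. It suffices to find $Q=N/N'$ such that each $B\otimes_\cU Q$ has finite support. Indeed, by Lemma \ref{etale}, the seminorm on $Q$ induced by $\cU_n\otimes_\cU Q$ is dominated by those induced by finitely many $B\otimes_\cU Q$. An ideal of $A$ killing the latter modules kills the dense image of $Q$ in $\cU_n\otimes_\cU Q$.

By Propositions \ref{syzygy} and \ref{reduce}, we can arrange that $\dim B\otimes_\cU Q\leq D-3$ for all $B$. If $D\leq3$, these modules are finite-dimensional and we are done.

In the other case $D=5$, the charts are special, $C=B$, and $A'$ is central in $B$. Let $W$ be the quotient of $B\otimes_\cU Q$ by its largest submodule of finite support. Suppose that $\dim W\leq\alpha$ for all $B$, where $0\leq\alpha\leq2$. Let $\Gamma$ be a finite generic module of dimension $\alpha$ with $\Hom_B(W,\Gamma)\neq0$. We claim that its annihilator $P$ is pointed.

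The ring $A'$ acts on $\Gamma$ through $\Delta$. Suppose that its image is algebraic over $K$, so that a maximal ideal $\fm\subset A'$ kills $\Gamma$. As $W$ is Noetherian and $A'$ is central, $W$ has a finite filtration whose factors are torsionfree over quotients of $A'$ by primes. So $W$ has finitely many associated primes in $A'$, and none of them is maximal. By prime avoidance, some $f\in\fm$ acts injectively on $W$. Then $W/fW$ is small, and $\Hom_B(W,\Gamma)=0$, a contradiction.

So some $f\in A'$ has transcendental image in $\Delta$. Every non-zero polynomial $q(f)$ then acts injectively on $B/P$. By Corollary \ref{nullst}.(i) and Lemma \ref{dimension}.(i), some $B/(P+q(f)B)$ is a non-zero algebra of dimension $\leq1$. Corollary \ref{nullst}.(ii) proves the claim.

By Proposition \ref{pointedrank} and Corollary \ref{baire}, dividing $Q$ by finitely many more elements gives $\dim W<\alpha$ for all $B$. After doing this for $\alpha=2,1,0$, all $W$ vanish.
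\end{proof}

\subsection{Flatness}
\begin{proof}[Proof of Theorem \ref{mainflat}, (ii) implies (i)]
Condition (ii) passes to affinoid subdomains, so it suffices to treat $\cU\to\cV=\cU(Y)$. By c-flatness, the kernel of $\cV^a\to\cV^b$ is $N(Y)$. By the equational criterion for flatness, we must show that $N$ generates $N(Y)$ as an abstract $\cV$-module. For a finitely generated submodule $N'$, the module $N'(Y)$ is generated by $N'$. It therefore suffices to choose $N'$ so that $Q\to Q(Y)$ is surjective, where $Q=N/N'$.

Suppose first that the set $\Sigma$ of non-tame points is finite, and take $N'$ from Proposition \ref{tamegen}. Let $f_1,\dots,f_m$ generate the ideal of $\Sigma\cap Y$ in $A$. For large $j$, the space $X$ is covered by $Y$ and the $Y_i=\{|f_i|\geq|\pi|^j\}$. Each $Y\cap Y_i$ misses $\Sigma$, so $Q(Y\cap Y_i)=0$. Any element of $Q(Y)$ thus glues with the zero sections on the $Y_i$ to an element of $Q$, by the sheaf property \cite[section 4.3]{Bode}.

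Now suppose that $\Sigma$ is infinite. A non-tame point satisfying \eqref{flatineq} has $\rho_x=0$ and $\mu(\fg_x)+d=3$. So either $D=3$, or $d=2$, $r=3$ and there are infinitely many zeros $x$ of $\rho$ at which $\fg_x$ is a form of $\slt$. In the latter case $\rho=0$: otherwise one of these zeros would be a smooth point of a curve of zeros, contradicting Lemma \ref{perfect}. The Killing form then degenerates on a hypersurface, which is empty or infinite. Its points violate \eqref{flatineq}, so it is empty. In both cases we may take $N'$ from Proposition \ref{exceptional}.

Let $Q_n=\cU_n\otimes_\cU Q$, and let $\fa_n\subseteq A$ be an ideal of finite codimension killing it. By \cite[sections 4.1, 4.3]{Bode}, we have $Q(Y)=\varprojlim\cO(Y)\widehat{\otimes}_AQ_n$. The ring $\cO(Y)/\fa_n\cO(Y)$ is the direct factor of $A/\fa_n$ corresponding to the points in $Y$. So $\cO(Y)\widehat{\otimes}_AQ_n$ is the direct summand of $Q_n$ supported in $Y$. The transition maps respect these decompositions, hence $Q\to Q(Y)$ is surjective.
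\end{proof}

\section{Failure of flatness and coherence}

\subsection{Kernels with many generators}
In this subsection and the next, $X$ is a unit polydisc with coordinates $z_1,\dots,z_d$, and $\sL$ is free. Then $X$ is itself a chart, with formal model $R\langle z_1,\dots,z_d\rangle$. After rescaling the basis, its algebras are the $B_n$ with $n\geq1$, and $\cU=\varprojlim B_n$. Their reductions are polynomial rings, so they are domains containing $\cU$.

A coadmissible module $M$ has \textbf{codimension $\geq c$} if $\dim B_n\otimes_\cU M\leq D-c$ for all $n$. In that case
\begin{equation}\label{grade}
\Ext^i_\cU(M,\cU)=0\quad\text{for }i<c.
\end{equation}
Indeed, by \cite[Lemma 8.4]{ST} these modules are coadmissible and may be computed over each $B_n$. For a lattice $\cM$, the reduction of $\Ext^i_{\cB_n}(\cM,\cB_n)$ embeds in $\Ext^i_{\oB_n}(\cM/\pi\cM,\oB_n)$, which vanishes for $i<c$.

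An \textbf{escaping sequence} is a sequence $I_1,I_2,\dots$ of proper closed two-sided ideals of $\cU$ such that $I_m$ is dense in $B_m$. Given one, put
\[
T=\prod_{m\geq1}(\cU/I_m)^m.
\]
Only finitely many factors survive over each $B_n$, so $T$ is coadmissible on both sides. Each $\cU/I_m$ survives over some $B_n$. Comparing the $\ell_\eta$ there shows that $(\cU/I_m)^m$ is neither a submodule nor a quotient of $(\cU/I_m)^e$ for $e<m$. In particular, $T$ is not finitely generated.

\begin{proposition}\label{bigkernel}
If each $\cU/I_m$ has codimension $\geq3$, then the right module $T$ is a quotient of the kernel of a morphism between finite free right $\cU$-modules.
\end{proposition}
\begin{proof}
Let $m(1)\leq m(2)\leq\cdots$ be the sequence in which each $m\geq1$ occurs $m$ times. We construct $h_i\in I_{m(i)}$, invertible in $B_{m(i)}$, and $t_i\in K$, such that for
\[
H_j=\bigoplus_{i\leq j}\cU/\cU h_i,\qquad w=(1,\dots,1),\qquad w'=(t_1,\dots,t_j),
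\]
the module $H_j/\cU w$ has codimension $\geq2$ and $H_j/(\cU w+\cU w')$ has codimension $\geq3$. For $j=0$ there is nothing to do.

Suppose that $H_j$ is given. It has codimension $\geq1$ by Lemma \ref{dimension}.(i). As $K$ is uncountable, Proposition \ref{generate}.(i), applied over every $B_n$, yields $t\in K$ such that $G=H_j/\cU(w'-tw)$ has codimension $\geq2$. Note that $G/\cU w$ has codimension $\geq3$.

Put $I=I_{m(j+1)}$. We apply Corollary \ref{baire}, with $g=1$, to the maps $I\to W$, $h\mapsto hw$, where $(W,\alpha)$ runs over the pairs
\[
(B_n\otimes_\cU H_j,\ D-1),\qquad(B_n\otimes_\cU G,\ D-2).
\]
In each case $W/B_nw$ is small, so all $\rk_\Gamma W$ are at most $1$. The module $B_nw/B_nIw$ is a quotient of $B_n/B_nI$, so it is small too. The hypotheses are thus satisfied. The elements of $I$ which are invertible in $B_{m(j+1)}$ form a non-empty open set. Hence there is such an element $h$ for which $H_j/\cU hw$ has codimension $\geq2$ and $G/\cU hw$ has codimension $\geq3$. Set $h_{j+1}=h$ and $t_{j+1}=t$. The isomorphisms
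\[
H_{j+1}/\cU(w,1)\cong H_j/\cU hw,\qquad H_{j+1}/\bigl(\cU(w,1)+\cU(w',t)\bigr)\cong G/\cU hw
\]
complete the induction.

The product $H=\prod_i\cU/\cU h_i$ is coadmissible, and $B_n\otimes_\cU H=B_n\otimes_\cU H_j$ for large $j$. The elements $(1)_i$ and $(t_i)_i$ define a morphism $\cU^2\to H$ whose cokernel has codimension $\geq3$. Let $E$ be its kernel and $H'$ its image. Using \eqref{grade}, we obtain surjections of right modules
\[
\Hom_\cU(E,\cU)\twoheadrightarrow\Ext^1_\cU(H',\cU)\cong\Ext^1_\cU(H,\cU)\cong\prod_i\cU/h_i\cU\twoheadrightarrow T.
\]

It remains to exhibit $\Hom_\cU(E,\cU)$ as a kernel. By Proposition \ref{syzygy} with $j=1$ and Proposition \ref{reduce}, every coadmissible submodule of a finite free module has a finitely generated submodule with quotient of codimension $\geq2$. Apply this to $E$, obtaining $\cU^a\twoheadrightarrow E'\subseteq E$, and then to the kernel of $\cU^a\to E'$. We get a complex $\cU^b\to\cU^a\to E\to0$ whose homology at $\cU^a$ and at $E$ has codimension $\geq2$. By \eqref{grade}, $\Hom_\cU(E,\cU)$ is the kernel of the transpose of $\cU^b\to\cU^a$.
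\end{proof}

\subsection{Escaping sequences}
\begin{lemma}\label{lie}
Let $\fg\neq0$ be a finite-dimensional Lie algebra over an extension field of $K$. After a finite extension of that field, $\fg$ surjects onto the base change of a $K$-Lie algebra $\fq$ with the following property. There is $\Omega\in U(\fq)$ such that, for arbitrarily large $\lambda\in K$, the element $\Omega-\lambda$ lies in a proper two-sided ideal $J$ with
\[
\dim\fg-\GK U(\fq)/J\geq\min(3,\mu(\fg)).
\]
\end{lemma}
\begin{proof}
If $\fg$ is not perfect, take $\fq=K\Omega$ and $J=(\Omega-\lambda)$. Otherwise let $\fq$ be the split form of the maximal semisimple quotient of $\fg$, and let $\Omega$ be its Casimir element.

If $\fq=\slt$, take $J=(\Omega-\lambda)$, so that $\GK U(\fq)/J=2$. Either $\dim\fg=3$ and $\mu(\fg)=1$, or $\dim\fg\geq5$, because a one-dimensional radical would split off as a direct factor.

If $\fq$ has rank at least two, choose a parabolic subalgebra $\mathfrak{p}$ whose Levi factor has semisimple rank one, and hence dimension $\geq4$. Let $\chi$ be a non-zero integral character of $\mathfrak{p}$. For $t\in K$, the action of $\fq$ by $t\chi$-twisted differential operators on the big cell of the partial flag variety maps $U(\fq)$ to a Weyl algebra of Gelfand--Kirillov dimension $2\dim\fq/\mathfrak{p}\leq\dim\fq-4$. Let $J$ be the kernel. The element $\Omega$ acts by a scalar $\lambda$ which is a polynomial of degree two in $t$, and so can be made arbitrarily large.
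\end{proof}

\begin{proposition}\label{test}
Let $Z=\{z_{e+1}=\dots=z_d=0\}$, suppose that $\rho(\sL)$ is tangent to $Z$, and let $\mathscr{F}$ be $\cT_Z$ or $0$. Let $\fg$ and $\fq$ be as in Lemma \ref{lie}, with $\dim\fg=r-\rk\mathscr{F}$. Suppose given a morphism of Lie algebroids
\[
\sL|_Z\to\mathscr{K}=\mathscr{F}\oplus(\cO_Z\otimes_K\fq),
\]
where $\fq$ has zero anchor and commutes with the $\partial/\partial z_i$. Assume that it sends part of a basis of $\sL$ to the standard basis of $\mathscr{K}$, and the rest to zero. Then the following holds.
\begin{enumerate}[(i)]
\item Some coadmissible $\cU$-module is not finitely generated.
\item If $d-e+\mu(\fg)\geq3$, then $\cU$ is not coherent.
\item If moreover $e\geq1$, then $\cU\to\cV=\cU(Y)$ is not flat, where $Y=\{|z_1|\leq|\varpi|\}$ for any $\varpi\in K$ with $0<|\varpi|<1$.
\end{enumerate}
\end{proposition}
\begin{proof}
We have continuous algebra morphisms from $\cU$ and $\cV$ to the completed enveloping algebras of $\mathscr{K}$ over $Z$ and $Z\cap Y$, respectively. Elements of the latter have unique expansions $\sum c_{\beta\gamma}(\partial/\partial z)^\beta z^\gamma$ with $c_{\beta\gamma}\in\wideparen{U(\fq)}$, where only $\beta=0$ occurs if $\mathscr{F}=0$.

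Let $J$ be as in Lemma \ref{lie}. Its closure $\widehat{J}=\wideparen{U(\fq)}J$ is a proper ideal, since $\wideparen{U(\fq)}$ is faithfully flat over $U(\fq)$ \cite[section 3]{ABW}. The conditions $c_{\beta\gamma}\in\widehat{J}$ define proper closed two-sided ideals $I\subset\cU$ and $I^Y\subset\cV$, with $I\cV\subseteq I^Y$. Fix a lift $\widetilde{\Omega}\in\cU$ of $\Omega$. For large $\lambda$, the element $1-\lambda^{-1}\widetilde{\Omega}\in I$ is invertible in $B_m$, so $I$ is dense in $B_m$. Varying $\lambda$, we obtain an escaping sequence $(I_m)$. This proves (i).

The subalgebra of $\cU/I$ generated by the $z_i$ and the basis of $\sL$ has Gelfand--Kirillov dimension at most $e+\rk\mathscr{F}+\GK U(\fq)/J$. The same bound holds for the reduction of $B_n/B_nI$. Indeed, the words of bounded length in the $z_i$ and $\xi_j$ span a finite free $R$-submodule of $B_n/B_nI$, whose rank is the dimension of their $K$-span. Hence $\cU/I$ has codimension $\geq d-e+\min(3,\mu(\fg))$. Under the hypothesis of (ii), Proposition \ref{bigkernel} gives a kernel $N$ of a morphism of finite free right modules which surjects onto $T$. It is not finitely generated, which proves (ii).

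For (iii), suppose that $\cV$ is flat as a left $\cU$-module. Then $N\otimes_\cU\cV=N(Y)$, so the map
\[
T\otimes_\cU\cV\to T(Y)=\prod_m\bigl(\cV/\overline{I_m\cV}\bigr)^m
\]
is surjective. For each $m$, choose a prime $q\geq m$ different from $p$, and let $f_m=(1+z_1)^{1/q}\in\cO(Y)$. As $1+z_1$ has a simple zero on $Z$, the functions $1,f_m,\dots,f_m^{m-1}$ on $Z\cap Y$ are linearly independent over $\cO(Z)$.

The element of $T(Y)$ with $m$th component $(1,f_m,\dots,f_m^{m-1})$ is the image of a finite sum of tensors. So there are $v_1,\dots,v_g\in\cV$ such that, for every $m$, we can write
\[
f_m^i\equiv\sum_{j=1}^gu_{ij}v_j\pmod{I_m^Y}\qquad(0\leq i<m)
\]
with $u_{ij}\in\cU$. Take $m>g$. The matrix $(u_{ij})$ defines a morphism of left modules $(\cU/I_m)^m\to(\cU/I_m)^g$, which cannot be injective. Hence $\sum_ia_if_m^i\in I_m^Y$ for some $a_i\in\cU$, not all in $I_m$.

Let $\psi$ be a continuous linear form on $\wideparen{U(\fq)}$ killing $\widehat{J}$, and fix $\beta$. The map $\Psi:\cV\to\cO(Z\cap Y)$ given by $\sum_\gamma\psi(c_{\beta\gamma})z^\gamma$ is right $\cO(Y)$-linear, kills $I_m^Y$, and sends $\cU$ into $\cO(Z)$. Thus $\sum_i\Psi(a_i)f_m^i=0$, and so $\Psi(a_i)=0$ for all $i$. By the Hahn--Banach theorem, all $a_i$ lie in $I_m$. This is a contradiction.
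\end{proof}

\subsection{Necessity of the conditions}
We return to an arbitrary smooth affinoid $X$. Flatness, coherence and finite generation of all coadmissible modules are each preserved by a finite extension of the ground field. To disprove them, we may therefore pass to an affinoid subdomain which is a polydisc over some $K(x)$, and then extend $K(x)$ finitely.

Let $x$ be a point with $\fg_x\neq0$, and let $s=\rk\rho_x$. In the coordinates of Lemma \ref{splitting}, the anchor is tangent to $Z=\{z_{s+1}=\dots=z_d=0\}$, and $\sL|_Z=\cT_Z\oplus(\cO_Z\otimes\fg_x)$. After a finite extension, Proposition \ref{test} applies with $e=s$ and $\fg=\fg_x$. Its parts (i) and (ii) complete the proof of Theorem \ref{maincoh}. Its part (iii) shows that flatness fails as soon as one point with $\fg_x\neq0$ and $\rho_x\neq0$ violates \eqref{flatineq}.

\begin{proof}[Proof of Theorem \ref{mainflat}, (i) implies (ii)]
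Suppose that (ii) fails. By the above, we may assume that $r\geq1$ and that the set
\[
\Sigma=\{x\in X:\ \rho_x=0,\ \mu(\fg_x)+d-1\geq3\}
\]
is infinite. Over the zero locus of $\rho$, the sheaf $\sL$ is a bundle of Lie algebras. There $\mu(\fg_x)=r$, except that for $r=3$ it drops to $1$ on the Zariski open set where the Killing form is non-degenerate. So $\Sigma$ is Zariski closed, and it contains an irreducible curve $Z$.

Let $\fg$ be the fibre of $\sL|_Z$ over the function field $F$ of $Z$. Then $\mu(\fg)+d-1\geq3$. Lemma \ref{lie} gives a finite extension $F'/F$ and a surjection $\fg\otimes_FF'\to\fq\otimes_KF'$. Let $Z'$ be the normalization of $Z$ in $F'$. Outside finitely many points, $Z$ is smooth, $Z'\to Z$ is \'etale, and the surjection extends to a surjection of bundles of Lie algebras on $Z'$.

Choose a point of $Z$ outside this finite set. After a finite extension, it has a polydisc neighbourhood in which $Z$ is the $z_1$-axis and over which $Z'\to Z$ has a section. We obtain a surjection $\sL|_Z\to\cO_Z\otimes_K\fq$. After shrinking the polydisc, $\sL$ has a basis adapted to it. Proposition \ref{test}.(iii), with $e=1$ and $\mathscr{F}=0$, now shows that (i) fails.
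\end{proof}

\end{document}
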